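# Nilpotent enveloping groups and pro-nilsystems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a minimal system is a $d$-step pro-nilsystem if and only if its enveloping semigroup is, as an abstract group, nilpotent of class at most $d$. More generally, this condition characterizes the minimal systems of order $d$ for every acting group. For minimal distal metric actions of abelian groups, two points are regionally proximal of order $d$ exactly when a single commutator of weight $d+1$ maps one to the other. Finally, a minimal distal homeomorphism of a compact metric space is either a pro-nilsystem of finite step or has a free subsemigroup of rank two in its enveloping group.

## 1. Introduction

A *flow* $(X,T)$ is an action of a discrete group $T$ by homeomorphisms of a compact Hausdorff space $X$. Its *enveloping semigroup* $E(X)$ is the closure of $T$ in $X^X$. By theorems of Ellis, $E(X)$ is a group exactly when the flow is distal, and a minimal $\mathbb Z$-flow is a compact group rotation exactly when $E(X)$ is an abelian group. We prove the nilpotent analogue of the second statement.

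Write $[a,b]=aba^{-1}b^{-1}$ and $[a_0,\dots,a_d]=[[a_0,\dots,a_{d-1}],a_d]$. Let $\gamma_j(E)$ be the lower central series of a group $E$. If $E$ has a topology, let $E_1^{\rm top}=E$, and let $E^{\rm top}_{j+1}$ be the closed subgroup generated by $[E_j^{\rm top},E]$. One calls $E$ *$d$-step topologically nilpotent* if $E^{\rm top}_{d+1}=\{e\}$.

For a face $\Phi$ of $\{0,1\}^n$, let $t^\Phi$ be the tuple equal to $t$ on $\Phi$ and to $e$ elsewhere. The Host–Kra group $HK^n(T)$ is generated by the $t^\Phi$ with $t\in T$ and $\operatorname{codim}\Phi\le1$. For a minimal flow put
$$Q^n(X)=\overline{HK^n(T)x^{[n]}},$$
where $x^{[n]}$ is any constant tuple. Define
$$(x,y)\in \mathbf{NRP}^{[d]}\iff (x,\dots,x,y)\in Q^{d+1}(X),$$
with $y$ at the top vertex $\mathbf 1$. The flow has *order $d$* if this relation is the diagonal.

The relation $\mathbf{NRP}^{[d]}$ contains all proximal pairs. For abelian $T$ it equals the regionally proximal relation $\mathbf{RP}^{[d]}$ of Host, Kra and Maass [HKM, SY, GGY]. A minimal metric flow of a finitely generated group has order $d$ if and only if it is a *$d$-step pro-nilsystem*, that is, an inverse limit of $d$-step nilsystems. This is [HKM] for $\mathbb Z$, and [GMV3, GGY] in general.

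### Previous results

The question whether nilpotence of $E(X)$ characterizes pro-nilsystems goes back to Glasner's work [Gl]. It is stated in the introductions of [Do] and [QZ]. The known results for $T=\mathbb Z$ are as follows.

- Glasner [Gl] treated class two when $X$ is a torus extension of its maximal equicontinuous factor.
- Donoso [Do] proved that order $d$ implies $d$-step topological nilpotence, and proved the converse for $d=2$. He showed that abstract nilpotence of class two suffices for isometric extensions of equicontinuous systems. Without that hypothesis he left the question open, even for $d=2$.
- Qiu and Zhao [QZ] proved that $d$-step *topological* nilpotence implies order $d$, for all $d$.

For countable abelian $T$, Qiu and Zhao obtained from topological nilpotence only that $\bigcap_d\mathbf{RP}^{[d]}$ is trivial. Álvarez and Donoso [AD] record that even the topological characterization is unknown for $\mathbb Z^2$; see also [Al]. These two papers describe $\mathbf{RP}^{[d]}$ through subgroups defined by auxiliary topologies.

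The difficulty is that commutators in $E(X)$ need not be continuous in either variable. For example, when $T$ is abelian the centre of $E(X)$ is always dense.

### New results

**Theorem A.** *Let $(X,T)$ be a minimal flow of an arbitrary group, and let $d\ge1$. The following are equivalent.*

1. *$E(X)$ is a nilpotent group of class at most $d$.*
2. *$E(X)$ is a $d$-step topologically nilpotent group.*
3. *$(X,T)$ has order $d$.*

*In particular, if $X$ is metrizable and $T$ is finitely generated, then (1) holds if and only if $X$ is a $d$-step pro-nilsystem.*

Thus, in any minimal distal flow, $\mathbf{NRP}^{[d]}$ is the smallest closed invariant equivalence relation containing all pairs $(x,[p_0,\dots,p_d]x)$ with $p_i\in E(X)$. For abelian actions, neither closures nor products of commutators are needed.

**Theorem B.** *Let $(X,T)$ be a minimal distal metric flow with $T$ abelian, and let $d\geq1$. Then*
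$$\mathbf{RP}^{[d]}=\{(x,[p_0,p_1,\dots,p_d]x):x\in X,\ p_0,\dots,p_d\in E(X)\}.$$
*If $T=\mathbb Z$, one may require $p_1=\dots=p_d$.*

For $\mathbb Z$-actions we also obtain an alternative in the style of Tits and Milnor–Wolf.

**Theorem C.** *Let $X$ be a minimal distal metric $\mathbb Z$-flow which is not a $d$-step pro-nilsystem for any $d$. Then there are $h,p\in E(X)$ such that $p$ and $ph$ freely generate a free semigroup, and all the commutators $[h,p^{-1},\dots,p^{-1}]$ are nontrivial.*

Consequently, among minimal distal metric $\mathbb Z$-flows, each of the following properties of $E(X)$ characterizes the pro-nilsystems of finite step: being locally nilpotent; being virtually nilpotent; being an Engel group; satisfying a nontrivial semigroup identity; having no finitely generated subgroup of exponential growth.

Section 3 proves Theorems B and C by a short Baire category argument. This already settles the original question. Sections 4–6 prove Theorem A by an independent method.

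## 2. The cube filtration

A *right topological group* is a group with a topology in which all maps $p\mapsto pq$ are continuous. Its quotients by normal subgroups are right topological, and the quotient maps are open.

An *Ellis pair* $(E,T)$ is a compact Hausdorff right topological group $E$ with a dense subgroup $T$ such that $p\mapsto tp$ is continuous for each $t\in T$. Products and Hausdorff quotients of Ellis pairs are Ellis pairs.

An *$E$-flow* is a $T$-flow whose action extends to $E$, with $p\mapsto pz$ continuous for each point $z$. It is distal, and $\overline{Tz}=Ez$. The group $E$ is an $E$-flow, as are products, subflows and factors of $E$-flows. Every distal flow $X$ is an $E(X)$-flow, where we identify $T$ with its image.

We use three classical facts [Au, dV].

- **(E1)** In an Ellis pair, the closure of a subgroup of $T$ is a group.
- **(E2)** Factor maps between minimal distal flows are open.
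- **(E3)** (Ellis.) A compact Hausdorff group with separately continuous multiplication is a topological group. Its separately continuous actions on compact Hausdorff spaces are jointly continuous.

In particular, an abelian compact Hausdorff right topological group is a topological group. As in [QZ], we also have:

- **(E4)** If $C$ is a closed central subgroup of a compact Hausdorff right topological group $G$, then $G/C$ is Hausdorff.

Indeed, $C\times G\to G$ is jointly continuous by (E3), so the coset relation is closed.

Fix an Ellis pair. Let $Q^n$ be the closure of $HK^n(T)$ in $E^{\{0,1\}^n}$. It is a group by (E1), and $Q^n(X)=Q^nx^{[n]}$ for every minimal $E$-flow $X$. Define
$$N_n=N_n(E)=\{p\in E:p^{\{\mathbf 1\}}\in Q^n\}.$$
The next lemma adapts standard computations with faces from [HK] and [Do]. We write $|\omega|$ for the number of ones in a vertex $\omega$.

**Lemma 2.1.**

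(a) *The $N_n$ are closed normal subgroups, with $E=N_0=N_1\supset N_2\supset\cdots$ and $[N_i,N_j]\subset N_{i+j}$. If $p\in N_k$ and $\operatorname{codim}\Phi=k$, then $p^\Phi\in Q^n$.*

(b) *In any $E$-flow, $(z,\dots,z,z')\in Q^nz^{[n]}$ if and only if $z'\in N_nz$. Thus, in a minimal $E$-flow, $\mathbf{NRP}^{[d]}$ is the orbit relation of $N_{d+1}$.*

(c) *$E/N_n$ is Hausdorff. A quotient map of Ellis pairs $E\to E'$ maps $N_n(E)$ onto $N_n(E')$.*

(d) *Let $X$ be a minimal $E$-flow. If two elements of $Q^n(X)$ agree off $\mathbf 1$, then their values at $\mathbf 1$ lie in one $N_n$-orbit.*

(e) *In a metrizable $E$-flow, the orbit relation of $N_n$ is a $G_\delta$ set.*

*Proof.* (a) The group $Q^n$ is closed and contains $p^\Phi$ for all $p\in E$ and $\operatorname{codim}\Phi\le1$. So $N_n$ is closed and normal, and $N_0=N_1=E$.

The groups $HK^n(T)$, and hence the groups $Q^n$, are compatible with cube symmetries, restriction to faces, and pullback along coordinate projections. This gives $N_{n+1}\subset N_n$ and the last assertion. The commutator inclusion follows from
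$$[p^\Phi,q^{\Phi'}]=[p,q]^{\Phi\cap\Phi'}.\tag{1}$$

(b) One direction is immediate. Suppose $g\in Q^n$ and $gz^{[n]}=(z,\dots,z,z')$. Go through the vertices $\omega\ne\mathbf 1$ in order of nondecreasing $|\omega|$, and suppose $g=e$ at all earlier vertices. Restriction to the face $\{\omega'\le\omega\}$ shows that $g(\omega)\in N_{|\omega|}$.

Multiply $g$ on the right by $(g(\omega)^{-1})^{\{\omega'\ge\omega\}}\in Q^n$. This makes $g(\omega)=e$ and leaves the earlier vertices unchanged. It also preserves $gz^{[n]}$, because $g(\omega)z=z$. At the end, $g=p^{\{\mathbf 1\}}$ with $pz=z'$.

(c) Apply (b) to the minimal flow $E$: the coset relation of $N_n$ is closed. For the second assertion, apply (b) to the $E$-flow $E'$ at its identity.

(d) Write the first cube as $gx^{[n]}$ with $g\in Q^n$. Apply $g^{-1}$ to both cubes, and use (b) and normality.

(e) By (b), the relation says that $HK^n(T)z^{[n]}$ comes within $1/m$ of $(z,\dots,z,z')$ for every $m$. For each $m$ this is an open condition. ∎

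By (a), $\gamma_j(E)\subset E_j^{\rm top}\subset N_j$.

## 3. Proofs of Theorems B and C

In this section $X$ is minimal, distal and metrizable, $T$ is abelian, and $E=E(X)$.

Let $J$ be a countable set and $\Lambda\le T^J$ a subgroup, with closure $\overline\Lambda\le E^J$. A *shift* is a map $\sigma:D\to J$, where $D\subset J$, with the following property: for each $a\in\Lambda$ there is $t\in T$ such that $a(\sigma v)=ta(v)$ for all $v\in D$. We say that $p\in E$ *realizes $\sigma$ on* $c\in X^J$ if
$$p\,c(v)=c(\sigma v)\qquad(v\in D).$$

**Lemma 3.1.** *Let $x^J$ be a constant configuration, and let $c_*\in\overline\Lambda x^J$. Given finitely many shifts, there is $g\in\overline\Lambda$ such that each of them is realized on $c=gx^J$ and, possibly by another element, on $c'=gc_*$.*

*Proof.* Put $P=\overline\Lambda x^J$. Let $\Omega\subset P$ consist of the configurations on which all the given shifts are realized. It is a $G_\delta$ set, by Lemma 2.1(e) with $n=1$ applied to the flows $X^D$. It is dense because it contains $\Lambda x^J$.

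The set $W=\overline\Lambda(x^J,c_*)$ is a minimal distal $\Lambda$-flow. Both projections $W\to P$ are open by (E2). So both preimages of $\Omega$ are dense $G_\delta$ subsets of $W$, and they intersect. ∎

Note that $c(v)=c'(v)$ exactly when $c_*(v)=x$. We combine the lemma with the following consequence of $[h,p^{-1}]=hp^{-1}h^{-1}p$:
$$\text{if $h$ fixes $pz$, then }[h,p^{-1}]z=hz.\tag{2}$$

### Proof of the formula in Theorem B

The inclusion $\supset$ follows from $\gamma_{d+1}(E)\subset N_{d+1}$ and Lemma 2.1(b).

Let $(x,y)\in\mathbf{RP}^{[d]}$. Take $J=\{0,1\}^d\times\{0,1\}$ and $\Lambda=HK^{d+1}(T)$. Since $T$ is abelian, the elements of $\Lambda$ are the maps $\omega\mapsto t_0\prod_i t_i^{\omega_i}$. Hence the map $\sigma_i$ which changes the $i$th coordinate from $0$ to $1$ is a shift.

By symmetry of the cube, the configuration $c_*$ equal to $y$ at $\mathbf 0$ and to $x$ elsewhere lies in $\overline\Lambda x^J$. Take $g,c,c'$ from Lemma 3.1. Then $c$ and $c'$ agree off $\mathbf 0$.

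Let $p_1,\dots,p_d$ realize $\sigma_1,\dots,\sigma_d$ on $c$. Let $r$ and $r'$ realize $\sigma_{d+1}$ on $c$ and $c'$ respectively, and put $h=r'^{-1}r$. Then
$$h\,c(\omega,0)=c'(\omega,0)\qquad(\omega\in\{0,1\}^d).$$
So $h$ sends $c(\mathbf 0)$ to $c'(\mathbf 0)$ and fixes the values of $c$ at the other vertices of this $d$-dimensional face. By (2), $[h,p_d^{-1}]$ has the same property on the subface $\omega_d=0$. Repeating the argument gives
$$[h,p_d^{-1},\dots,p_1^{-1}]\,c(\mathbf 0)=c'(\mathbf 0).$$
Finally, $c(\mathbf 0)=g(\mathbf 0)x$ and $c'(\mathbf 0)=g(\mathbf 0)y$. Conjugating by $g(\mathbf 0)^{-1}$ gives a commutator of weight $d+1$ which sends $x$ to $y$. ∎

### The case of a single homeomorphism

Now let $T$ be generated by $\tau$.

**Lemma 3.2.** *Let $L$ be an additive group of functions $J\to\mathbb Z$, and let $\Lambda=\{(\tau^{\ell(v)})_{v\in J}:\ell\in L\}$. Suppose that $\ell_0,\dots,\ell_d\in L$ and that their product is nonzero at exactly one point $v$. If $(x,y)\in\mathbf{RP}^{[d]}$, then some $g\in\overline\Lambda$ satisfies $g(v)x=y$ and $g=e$ off $v$.*

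*Proof.* Let $m=|\prod_k\ell_k(v)|$, and let $E_m$ be the closure of $\langle\tau^m\rangle$. We first show that $N_{d+1}(E)\subset N_{d+1}(E_m)$.

Let $E^*$ be the closure of $T^*=\langle(\tau,1)\rangle$ in $E\times\mathbb Z/m$. By Lemma 2.1(c), each $r\in N_{d+1}(E)$ lifts to $N_{d+1}(E^*)$. The lift is $(r,0)$, since $N_2(\mathbb Z/m)=0$. So $(r,0)^{\{\mathbf 1\}}$ is a limit of elements of $HK^{d+1}(T^*)$ with all entries in $\langle\tau^m\rangle\times\{0\}$. These belong to $HK^{d+1}(\langle\tau^m\rangle\times\{0\})$, which proves the inclusion.

Thus $(x,y)\in\mathbf{RP}^{[d]}$ in the minimal $\tau^m$-flow $E_mx$. By the formula just proved, $y=[q_0,\dots,q_d]x$ with $q_k\in E_m$.

Since $\ell_k(v)$ divides $m$, the closure of $\{\tau^{n\ell_k}:n\in\mathbb Z\}$ contains an element $g_k$ with $g_k(v)=q_k$. It equals $e$ wherever $\ell_k$ vanishes. Take $g=[g_0,\dots,g_d]$. ∎

Iterating (2) gives:
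$$\text{if $h$ fixes $pz,\dots,p^nz$, then }[h,\underbrace{p^{-1},\dots,p^{-1}}_{n}]z=hz.\tag{3}$$

*End of the proof of Theorem B.* Let $J=\{0,\dots,d\}\times\{0,1\}$, and let $L$ consist of the integer affine functions of $(i,j)\in J$. Apply Lemma 3.2 to $1-j$ and $k-i$ for $1\le k\le d$. It shows that the configuration equal to $y$ at $(0,0)$ and to $x$ elsewhere lies in $\overline\Lambda x^J$.

Apply Lemma 3.1 to the shifts $(i,0)\mapsto(i+1,0)$ and $(i,0)\mapsto(i,1)$. Let $p$ realize the first on $c$, and form $h=r'^{-1}r$ from the second as before. With $z=c(0,0)$, the element $h$ fixes $pz,\dots,p^dz$ and sends $z$ to $c'(0,0)$. Apply (3) and conjugate. ∎

### Proof of Theorem C

Fix $x$. Each $N_n$ is nontrivial and normal in the transitive group $E$, so it moves $x$. Choose $y_n\ne x$ with $(x,y_n)\in\mathbf{RP}^{[n+1]}$. Let
$$J=\{(n,i,j):n\ge1,\ 0\le i\le n,\ j\in\{0,1\}\}.$$
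Let $L$ consist of the functions $\alpha_n+\beta i+\beta' j$ with arbitrary integers $\alpha_n,\beta,\beta'$.

For each $n$, apply Lemma 3.2 to the following $n+2$ functions: $1-j$, the functions $k-i$ for $1\le k\le n$, and the indicator of the $n$th block of $J$. We obtain $g_n\in\overline\Lambda$, supported at $(n,0,0)$, whose entry there sends $x$ to $y_n$. The products $g_1\cdots g_n$ converge. So $\overline\Lambda x^J$ contains a configuration which differs from $x$ exactly at the points $(n,0,0)$.

Apply Lemma 3.1 to the two shifts $(n,i,0)\mapsto(n,i+1,0)$ and $(n,i,0)\mapsto(n,i,1)$. As above, we obtain $p,h\in E$ and points $z_n=c(n,0,0)$ such that, for every $n$,
$$hz_n\ne z_n,\qquad hp^iz_n=p^iz_n\quad(1\le i\le n).$$
By (3), all the commutators $[h,p^{-1},\dots,p^{-1}]$ are nontrivial.

Put $a=p$ and $b=ph$. Suppose that two distinct positive words of equal length have the same value. Cancelling their longest common suffix gives $wb=w'a$, where $w,w'$ have the same length $n-1\geq0$. Both letters send $p^iz_n$ to $p^{i+1}z_n$ for $1\le i\le n$. Hence
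$$wbz_n=w'az_n=p^nz_n=waz_n.$$
This gives $hz_n=z_n$, a contradiction.

Suppose next that $w,w'$ have the same value and $w$ is shorter. By the case just treated, $waw'=w'aw$ and $wbw'=w'bw$ as words. Then both $wa$ and $wb$ are prefixes of $w'$, which is impossible. ∎

## 4. Closed filtrations

From now on $T$ need not be abelian. The following proof adapts the argument of [QZ] for their binary cubegroups.

**Proposition 4.1.** *Let $(E,T)$ be an Ellis pair. Let $E=M_1\supset M_2\supset\cdots$ be closed subgroups with $[M_i,M_j]\subset M_{i+j}$ and $M_{r+1}=\{e\}$. Then $N_{r+1}=\{e\}$.*

*Proof.* Fix $n$. Let $H_j\le E^{\{0,1\}^n}$ be generated by the $g^\Phi$ with $g\in M_k$, $\operatorname{codim}\Phi\le k$ and $k\ge j$. By (1), each $H_j$ is normal in $H_1$, and $[H_j,H_1]\subset H_{j+1}$.

We show by induction on $r$ that every $H_j$ is closed. The case $r=0$ is trivial. For $r\ge1$, the subgroup $M_r$ is central. By (E4) and the induction hypothesis for $E/M_r$, each group
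$$G_j=H_j\cdot M_r^{\{0,1\}^n}$$
is closed.

Now use downward induction on $j$, starting from the trivial group $H_{r+1}$. Suppose that $H_{j+1},\dots,H_{r+1}$ are closed. Repeated use of (E4) shows that $G_j/H_{j+1}$ is Hausdorff. It is abelian, hence a topological group. The image of $H_j$ in it is the product of finitely many compact subgroups, namely the images of $\{g^\Phi:g\in M_j\}$ for $\operatorname{codim}\Phi\le j$. So this image is closed, and therefore $H_j$ is closed.

Since $HK^n(T)\subset H_1$, we get $Q^n\subset H_1$. The group $H_1$ is the cube group of the filtration $M_\bullet$, with $M_0=E$. By the standard factorization ([HK, Chapter 6], [GMV1, Appendix A]), each of its elements has the form
$$\prod_\omega g_\omega^{\{\omega'\ge\omega\}},\qquad g_\omega\in M_{|\omega|},$$
with the factors in order of nondecreasing $|\omega|$. If this product is $p^{\{\mathbf 1\}}$, then successively $g_\omega=e$ for all $\omega\ne\mathbf 1$, and so $p\in M_n$. Take $n=r+1$. ∎

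## 5. Density of commutators

In this section $(E,T)$ is an Ellis pair with $T$ countable. Put $\gamma_j=\gamma_j(E)$ and $A_j=N_j/N_{j+1}$. By Lemma 2.1 and (E3), $A_j$ is a compact abelian topological group. We regard its continuous characters $\chi\in\widehat A_j$ as functions on $N_j$.

We want to show that $\gamma_j$ has dense image in $A_j$. Because commutators are discontinuous, the induction needs a stronger statement.

A property holds for *almost all* $n\in\mathbb N^k$ if it holds for all large $n_1$, for all large $n_2$ (depending on $n_1$), and so on up to $n_k$. This defines a filter on $\mathbb N^k$. Limits in $n$ are taken along this filter.

**Theorem 5.1.** *Let $s,k\ge1$, and let $\chi_n\in\widehat A_s$ for $n\in\mathbb N^k$. If $\chi_n(q)\to1$ for every $q\in\gamma_s$, then $\chi_n=1$ for almost all $n$. In particular, $\gamma_s$ has dense image in $A_s$.*

The last assertion follows from the first by taking a constant family.

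**Lemma 5.2.** *Let $B_n$, $n\in\mathbb N^k$, be measurable sets in a probability space. If every point lies in $B_n$ for almost all $n$, then $\mu(B_n)\to1$. Consequently, if continuous characters $\chi_n$ of a compact group converge pointwise to $1$, then almost all of them are trivial.*

*Proof.* Apply Fatou's lemma $k$ times to the identity $\liminf_{n_1}\cdots\liminf_{n_k}1_{B_n}=1$. For the second assertion take $B_n=\{\operatorname{Re}\chi_n\ge1/2\}$. A nontrivial character has mean zero, so $\mu(B_n)\le2/3$ whenever $\chi_n\ne1$. ∎

This proves Theorem 5.1 for $s=1$. **For the rest of the section, fix $s\ge2$ and assume the theorem for all smaller indices, all $k$, and all Ellis pairs with countable $T$.** By Lemma 2.1(c), we may assume $N_{s+1}=\{e\}$. Then $E$ is nilpotent, and $K=N_s$ is a compact central subgroup.

### Models for characters

A *model* for $\chi\in\widehat K$ is a minimal metrizable $E$-flow $X$, with a continuous map $F$ from $X$ to the unit sphere of some $\mathbb C^m$, such that
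$$F(\kappa z)=\chi(\kappa)F(z)\qquad(\kappa\in K,\ z\in X).$$

Any countable family of characters has models on a common $X$. To see this, extend $\chi$ to a continuous function $f_0$ on $E$, and set
$$f(p)=\int_K\overline{\chi(\kappa)}f_0(\kappa p)\,d\kappa .$$
By (E3), $f$ is continuous. It satisfies $f(e)=1$ and $f(\kappa p)=\chi(\kappa)f(p)$. By minimality, finitely many translates $p\mapsto f(tp)$ have no common zero. Normalize the vector they form to get $F$. The $T$-translates of countably many such maps define a metrizable factor $X$ of $E$.

Fix a model for $\chi$ and a point $x\in X$. Let $S$ be the stabilizer of $x$, a closed subgroup of $E$. For $i,j\ge1$ with $i+j=s$, put
$$b(p,q)=\chi([p,q])\qquad(p\in N_i,\ q\in N_j).$$
Since $K$ is central, $b$ is a homomorphism in each variable. It is trivial if $p\in N_{i+1}$ or $q\in N_{j+1}$. Moreover,
$$F(pqz)=b(p,q)F(qpz).\tag{4}$$

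The next lemma says that characters measure the discontinuity of the action of $N_j$ on $N_ix$.

**Lemma 5.3.** *Let $i,j\geq1$ and $i+j=s$. There are $\theta_y\in\widehat A_j$, for $y\in N_ix$, such that $\theta_x=1$ and*
$$\varepsilon(y):=\sup_{q\in N_j}\|F(qy)-\theta_y(q)F(qx)\|\longrightarrow0\quad\text{as }y\to x\text{ in }N_ix.$$

*Proof.* Put $u_y(q)=\langle F(qy),F(qx)\rangle$, a continuous function of $q$. We claim that as $y\to x$ in $N_ix$, the following quantities tend to zero uniformly:
$$\begin{aligned}
&\|F(qy)-u_y(q)F(qx)\| &&(q\in N_j),\\
&|u_y(qr)-u_y(q)u_y(r)| &&(q,r\in N_j),\\
&|u_y(r)-1| &&(r\in N_{j+1}).
\end{aligned}\tag{5}$$

For positive integers $a_1,\dots,a_m$ with sum $a$, map $\{0,1\}^a$ to $\{0,1\}^m$ by multiplying the coordinates in consecutive blocks of lengths $a_1,\dots,a_m$. Call $z:\{0,1\}^m\to X$ a *cube of type* $(a_1,\dots,a_m)$ if its pullback lies in $Q^a(X)$. By Lemma 2.1(a) and (d):

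- These cubes form a closed set.
- For $I\subset\{1,\dots,m\}$, this set is preserved by applying an element of $N_{\sum_{\nu\in I}a_\nu}$ on the face where $\omega_\nu=1$ for all $\nu\in I$.
- Two such cubes which agree off the top vertex differ there by an element of $N_a$.

Take any sequences $y_l=p_lx\to x$ with $p_l\in N_i$, and $q_l,r_l\in N_j$. After passing to a subsequence, the limits
$$z(\omega)=\lim_l q_l^{\omega_3}r_l^{\omega_2}p_l^{\omega_1}x,\qquad w(\omega)=\lim_l q_l^{\omega_3}r_l^{\omega_2}x$$
exist. Both are cubes of type $(i,j,j)$. They agree at $100$ and on the face $\omega_1=0$.

Their faces $\omega_3=0$ and $\omega_2=0$ have type $(i,j)$. Hence there are $\kappa,\kappa'\in K$ with
$$z(110)=\kappa w(110),\qquad z(101)=\kappa'w(101).$$
The configuration $\kappa^{\omega_1\omega_2}(\kappa')^{\omega_1\omega_3}w(\omega)$ is a cube of type $(i,j,j)$ which agrees with $z$ off $111$. Since $N_{i+2j}=\{e\}$, it follows that
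$$z(111)=\kappa\kappa'w(111).$$
Thus $u_{y_l}(r_l)$, $u_{y_l}(q_l)$ and $u_{y_l}(q_lr_l)$ tend to $\chi(\kappa)$, $\chi(\kappa')$ and $\chi(\kappa\kappa')$. So the first two quantities in (5) tend to zero along the subsequence.

If all $r_l$ lie in $N_{j+1}$, then the faces $\omega_3=0$ have type $(i,j+1)$, so $\kappa=e$. This handles the third quantity. The sequences were arbitrary, so the claim follows.

Let $\delta(y)$ be the supremum of the quantities in (5), and suppose it is small. We correct $u_y$ to a homomorphism by the usual averaging argument (compare [Ka]). Put $v=u_y/|u_y|$, and write
$$v(q)v(r)=\exp\bigl(\sqrt{-1}\,c(q,r)\bigr)v(qr),$$
with $c$ real and $c=O(\delta(y))$. The identity
$$c(q,r)+c(qr,a)=c(q,ra)+c(r,a)\qquad(q,r,a\in N_j)$$
holds modulo $2\pi$. It therefore holds exactly, because $c$ is small.

The group $N_j$ is nilpotent, so it has a left invariant mean as a discrete group. Let $\beta(q)$ be the mean of $c(q,\cdot)$. Averaging over $a$ gives $c(q,r)=\beta(q)+\beta(r)-\beta(qr)$. Hence $\theta_y=v\exp(-\sqrt{-1}\,\beta)$ is a homomorphism, uniformly within $O(\delta(y))$ of $u_y$.

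For small $\delta(y)$, we have $|\theta_y-1|<1$ on $N_{j+1}$. The same bound holds near $e$, by continuity of $u_y$. So $\theta_y$ is trivial on $N_{j+1}$ and continuous on the topological group $A_j$. For the remaining $y$, put $\theta_y=1$. ∎

**Lemma 5.4.** *If $\chi\in\widehat K$ is trivial on $[E,N_{s-1}]$, then $\chi=1$.*

*Proof.* Let $i,j\geq1$ and $i+j=s$. In $E'=E/\ker\chi$ the image of $N_{s-1}$ is central. So the image of $N_j$ lies in the $i$th term of the upper central series, which commutes with $\gamma_i(E')$. The same holds with $i$ and $j$ exchanged. Therefore
$$b(\gamma_i,N_j)=1,\qquad b(N_i,\gamma_j)=1.\tag{6}$$

Let $y_l=p_lx\to x$ with $p_l\in N_i$, and let $q\in\gamma_j$. By (4) and (6), $F(qy_l)=F(p_lqx)$. Every cluster point $p$ of $(p_l)$ lies in $N_i\cap S$, and so satisfies $F(pqx)=F(qpx)=F(qx)$. Hence $F(qy_l)\to F(qx)$, and Lemma 5.3 gives $\theta_{y_l}(q)\to1$.

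By Theorem 5.1 for the index $j$, we have $\theta_{y_l}=1$ for large $l$. Hence for *every* $q\in N_j$, we have $F(qy)\to F(qx)$ as $y\to x$ in $N_ix$. Consequently
$$b(p,q)=\langle F(pqx),F(qpx)\rangle\to1\quad\text{as }p\to e\text{ in }N_i.$$
The homomorphism $b(\cdot,q)$ is thus continuous at $e$, and hence everywhere, since right translations are continuous. It is an element of $\widehat A_i$ which is trivial on $\gamma_i$. By Theorem 5.1 for the index $i$, it is trivial.

We have shown that $[N_i,N_j]\subset\ker\chi$ whenever $i+j=s$. The images of $N_1,\dots,N_{s-1}$ in $E'$, followed by trivial groups, therefore satisfy the hypothesis of Proposition 4.1. So $K/\ker\chi=N_s(E')$ is trivial. ∎

From now on take $i=1$ and $j=s-1$.

**Lemma 5.5.** *At least one of the following holds.*

(a) *There is a sequence of nontrivial characters $\psi_l\in\widehat A_{s-1}$ such that $\psi_l(q)\to1$ for every $q\in N_{s-1}$ with $b(S,q)=1$.*

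(b) *$b(S,N_{s-1})=1$, and $b(p,\cdot)$ is continuous for every $p\in E$.*

*Proof.* Define homomorphisms $\psi_p=b(p,\cdot)\,\theta_{px}$ on $N_{s-1}$. By (4),
$$\|F(pqx)-\psi_p(q)F(qx)\|\le\varepsilon(px).\tag{7}$$
For $t\in T$, the function $b(t,q)=\langle F(tqx),F(qtx)\rangle$ is continuous in $q$. So $\psi_t\in\widehat A_{s-1}$.

Suppose there are $t_l\in T$ with $t_lx\to x$ and $\psi_{t_l}\ne1$. All cluster points of $(t_l)$ lie in $S$. If $b(S,q)=1$, then (4) gives $F(t_lqx)\to F(qx)$, and (7) gives $\psi_{t_l}(q)\to1$. This is (a).

Otherwise there is an open neighbourhood $U$ of $x$ on which $\varepsilon\le1/4$, such that $\psi_t=1$ whenever $t\in T$ and $tx\in U$. For these $t$,
$$\|F(tqx)-F(qx)\|\le1/4\qquad(q\in N_{s-1}).$$
By density of $T$, the same inequality holds for every $p\in E$ with $px\in U$. With (7) it gives $|\psi_p-1|\le1/2$, so $\psi_p=1$.

Thus $b(p,\cdot)=\theta_{px}^{-1}$ whenever $px\in U$. This character is continuous, and it is trivial for $p\in S$. By minimality, every element of $E$ has the form $tp$ with $t\in T$ and $px\in U$. This proves (b). ∎

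### Proof of Theorem 5.1

Take models $(X,F_n)$ for the $\chi_n$ on a common flow, and put $b_n(p,q)=\chi_n([p,q])$. By hypothesis,
$$b_n(p,q)\to1\qquad(p\in E,\ q\in\gamma_{s-1}).\tag{8}$$

*Step 1: alternative (b) holds for almost all $n$.* Fix $q\in\gamma_{s-1}$. For $p\in S$ we have
$$b_n(p,q)=\langle F_n(pqx),F_n(qx)\rangle.$$
So $b_n(\cdot,q)$ defines a continuous character of the compact image of $S$ in $A_1$. By (8) and Lemma 5.2, $b_n(S,q)=1$ for almost all $n$.

If (b) fails for $\chi_n$, let $(\psi_{n,l})_l$ be a sequence given by (a). Otherwise put $\psi_{n,l}=1$. By the previous paragraph, $\psi_{n,l}(q)\to1$ along the filter on $\mathbb N^{k+1}$, for each $q\in\gamma_{s-1}$. The induction hypothesis gives $\psi_{n,l}=1$ for almost all $(n,l)$. So (b) holds for almost all $n$.

Replacing the remaining $\chi_n$ and $F_n$ by $1$, we may assume that (b) holds for all $n$.

*Step 2.* Put
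$$B_n=\{p\in E:b_n(p,N_{s-1})=1\}.$$
This is a subgroup containing $SN_2$. For fixed $p$, the characters $b_n(p,\cdot)$ belong to $\widehat A_{s-1}$, by (b). By (8) and the induction hypothesis, $p\in B_n$ for almost all $n$.

*Step 3: $B_n=E$ for almost all $n$.* The compact abelian group $Z=E/SN_2$ is a continuous image of $X$ under $px\mapsto pSN_2$. In particular it is metrizable.

The set $\{px:p\notin B_n\}$ is the projection to the first coordinate of
$$\{(y,z,u,v)\in X^4:\ (y,u)\in E\cdot(x,z),\ \ (z,v)\in N_{s-1}\cdot(x,y),\ \ F_n(u)\ne F_n(v)\}.$$
Indeed, the first two conditions say that $(y,z,u,v)=(px,qx,pqx,qpx)$ for some $p\in E$ and $q\in N_{s-1}$. The third then says that $b_n(p,q)\ne1$.

The displayed set is Borel by Lemma 2.1(e). So the complement of $B_n/SN_2$ in $Z$ is analytic, and hence Haar measurable by Lusin's theorem [Ke]. By Step 2 and Lemma 5.2, the subgroup $B_n/SN_2$ has measure greater than $1/2$ for almost all $n$. For these $n$ it is all of $Z$.

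Thus almost all $\chi_n$ are trivial on $[E,N_{s-1}]$. By Lemma 5.4, they are trivial. ∎

## 6. Proof of Theorem A

If $X$ has order $d$, then it is distal, and $N_{d+1}(E(X))$ is trivial by Lemma 2.1(b). Since $\gamma_j\subset E_j^{\rm top}\subset N_j$, this gives (3)⇒(2)⇒(1).

Assume (1). Then $X$ is distal. We prove (3).

### Countable $T$ and metrizable $X$

Suppose that $X$ does not have order $d$. Then $Y=X/\mathbf{NRP}^{[d]}$ is a proper factor.

We use Furstenberg's structure theorem [Fu, Au] in the following form: if $Y$ is a proper factor of a minimal distal metric flow $X$, then there is an intermediate factor $X\to X'\to Y$ with $X'\to Y$ nontrivial and isometric. Here *isometric* means that some continuous $T$-invariant function on $X'\times_YX'$ restricts to a metric on every fibre.

Let $E=E(X')$ and $N=N_{d+1}(E)$. The group $E$ is a quotient of $E(X)$, so it has class at most $d$. By Lemma 2.1(b) and (c), the $N$-orbits are the fibres of $X'\to Y$. In particular $N\ne\{e\}$.

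Every $p\in E$ maps fibres isometrically to fibres, and $N$ preserves each fibre. So $h\mapsto ph$ is continuous on $N$. By (E3), $N$ is a topological group. It follows that, for each $p\in E$, the map
$$N\to N,\qquad h\mapsto[h,p]=h\cdot(ph^{-1}p^{-1})$$
is continuous.

Define $Z_0=\{e\}$ and
$$Z_{k+1}=\{h\in N:[h,p]\in Z_k\text{ for all }p\in E\}.$$
These sets are closed, by induction. They are the intersections of $N$ with the terms of the upper central series of $E$, so $Z_d=N$. Let $k$ be the largest index with $Z_k\ne N$.

By repeated use of (E4), $E'=E/Z_k$ is Hausdorff, so it forms an Ellis pair with the image of $T$. The subgroup $N_{d+1}(E')=N/Z_k$ is central and nontrivial.

Put $M_i=N_i(E')$ for $i\le2d$, and $M_i=\{e\}$ for $i>2d$. If $i+j>2d$, then one of $M_i,M_j$ is central. So $[M_i,M_j]\subset M_{i+j}$ for all $i,j$, and Proposition 4.1 gives
$$N_{2d+1}(E')=\{e\}.$$
On the other hand, $\gamma_s(E')$ is trivial for $s>d$. By Theorem 5.1, $N_s(E')=N_{s+1}(E')$ for all these $s$. Therefore $N_{d+1}(E')=N_{2d+1}(E')=\{e\}$, a contradiction.

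### The general case

Suppose that $c=(x,\dots,x,y)\in Q^{d+1}(X)$ with $x\ne y$. Choose a continuous real function $f$ with $f(x)\ne f(y)$. For a subgroup $R\le T$, define
$$\pi_R:X\to\mathbb R^R,\qquad \pi_R(z)=(f(tz))_{t\in R}.$$
When $R$ is countable, the target is metrizable. We can therefore choose countable subgroups $R_1\le R_2\le\cdots$ such that, with $\pi_{R_k}$ applied at each vertex,
$$\pi_{R_k}(c)\in\overline{\pi_{R_k}\bigl(HK^{d+1}(R_{k+1})x^{[d+1]}\bigr)}.$$

Put $R=\bigcup_kR_k$ and $X_0=\pi_R(\overline{Rx})$. Then $X_0$ is a minimal distal metrizable $R$-flow, and $\pi_R(c)\in Q^{d+1}(X_0)$.

The enveloping group of $X_0$ is a quotient of the subgroup $\overline R\le E(X)$, so it has class at most $d$. By the countable case, $\pi_R(x)=\pi_R(y)$. This contradicts $f(x)\ne f(y)$. ∎

## References

[Al] A. Álvarez, *On higher order regionally proximal relations and topological characteristic factors for group actions*, arXiv:2605.02304.

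[AD] A. Álvarez and S. Donoso, *Cube structures of the universal minimal system, nilsystems and applications*, arXiv:2502.17667.

[Au] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.

[Do] S. Donoso, *Enveloping semigroups of systems of order $d$*, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1305.1554.

[Fu] H. Furstenberg, *The structure of distal flows*, Amer. J. Math. 85 (1963), 477–515.

[Gl] E. Glasner, *Minimal nil-transformations of class two*, Israel J. Math. 81 (1993), 31–51.

[GGY] E. Glasner, Y. Gutman and X. Ye, *Higher order regionally proximal equivalence relations for general minimal group actions*, Adv. Math. 333 (2018), 1004–1041.

[GMV1] Y. Gutman, F. Manners and P. Varjú, *The structure theory of nilspaces I*, J. Anal. Math. 140 (2020).

[GMV3] Y. Gutman, F. Manners and P. Varjú, *The structure theory of nilspaces III: Inverse limit representations and topological dynamics*, Adv. Math. 365 (2020), 107059.

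[HK] B. Host and B. Kra, *Nilpotent Structures in Ergodic Theory*, Math. Surveys Monogr. 236, AMS, 2018.

[HKM] B. Host, B. Kra and A. Maass, *Nilsequences and a structure theorem for topological dynamical systems*, Adv. Math. 224 (2010), 103–129.

[Ka] D. Kazhdan, *On $\varepsilon$-representations*, Israel J. Math. 43 (1982), 315–323.

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[QZ] J. Qiu and J. Zhao, *Top-nilpotent enveloping semigroups and pro-nilsystems*, arXiv:1911.05435.

[SY] S. Shao and X. Ye, *Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence*, Adv. Math. 231 (2012), 1786–1817.

[dV] J. de Vries, *Elements of Topological Dynamics*, Kluwer, 1993.
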